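\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\defining}[1]{\textbf{#1}}
\DeclareMathOperator{\init}{in}

\title{Waring ranks of products of $n+1$ linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14N07. Secondary: 13E10, 15A69, 52C35}
\keywords{Waring rank, hyperplane arrangement, apolarity}

\begin{document}

\begin{abstract}
We determine asymptotically the Waring rank of a product of $n+1$ general linear forms in $n$ variables.
This is the first general hyperplane arrangement whose equation is not a monomial.
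Its rank is $(1-o(1))2^n$, where earlier lower bounds reach three quarters of this value.
We also allow multiplicities:
if the least exponent of a monomial is fixed and occurs many times,
then a general hyperplane section of the monomial has asymptotically the same rank as the monomial.
\end{abstract}

\maketitle

\section{Introduction}

The \defining{Waring rank} $r(F)$ of a complex form $F$ of degree $d$ is the smallest number of $d$th powers of linear forms
that have $F$ in their span.
For instance, if $\omega$ is a primitive cube root of unity then
\[
  (x-\omega y)^3-(x-\omega^2y)^3 = 3(\omega^2-\omega)\,xy(x+y),
\]
and since $xy(x+y)$ is not a cube, its rank is $2$.
We refer to \cite{IK} for background.

We are concerned with forms that are products of linear forms, that is, with equations of hyperplane arrangements.
If the distinct factors are linearly independent then the form is a monomial,
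and Carlini, Catalisano, and Geramita \cite{CCG} proved that
\begin{equation}\label{eq: monomial}
  r(x_0^{a_0}\dotsm x_n^{a_n}) = (a_1+1)\dotsm(a_n+1) \qquad\text{for } 1\le a_0\le a_1\le\dotsb\le a_n.
\end{equation}
Teitler and Woo \cite{TW} found the ranks of many reflection arrangements.
Apolar algebras of other arrangements have been studied by DiPasquale, Flores, and Peterson \cite{DFP},
and those of general arrangements by Buczy\'nski, Teitler, and Woo \cite{BTW}.

What is the rank of a product of $d$ general linear forms in $n$ variables?
For $d\le n$ it is $2^{d-1}$, by \eqref{eq: monomial}.
We are not aware of an answer, even an asymptotic one, in the next case $d=n+1$.
Up to a change of coordinates there is then just one form to consider,
\[
  F_n = x_1x_2\dotsm x_n\,(x_1+x_2+\dotsb+x_n).
\]
The first two values are $r(F_2)=2$ and $r(F_3)=6$.
Since $F_n$ is a hyperplane section of a product of $n+1$ variables, $r(F_n)\le 2^n$.
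But the lower bound in \eqref{eq: monomial} is proved by differentiating in a coordinate direction,
and no coordinate direction lies in this hyperplane.
Table~\ref{table: bounds} shows what the known methods give for $F_n$.

\begin{table}[htb]
\begin{tabular}{ll}
\toprule
Method & Lower bound for $r(F_n)$\\
\midrule
Catalecticants & $\binom{n+1}{\lfloor (n+1)/2\rfloor}$\\[3pt]
Ranestad--Schreyer \cite{RS} & $\frac23\,(2^n-1)$\\[3pt]
Colon by a linear form \cite{BT,CCCGW} & $\frac34\cdot 2^n-O(1)$\\[3pt]
Theorem~\ref{thm: simple} & $\bigl(1-O(n^{-1/2})\bigr)\,2^n$\\
\bottomrule
\end{tabular}
\medskip
\caption{Lower bounds for $n\ge3$. The first three are computed in Example~\ref{example: earlier bounds}.}
\label{table: bounds}
\end{table}

We show that the upper bound is asymptotically correct.

\begin{theorem}\label{thm: simple}
There is a constant $c$ such that for all $n\ge 2$,
\[
  \Bigl(1-\frac{c}{\sqrt n}\Bigr)2^n \;\le\; r(F_n) \;\le\; 2^n-2 .
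\]
In particular $r(F_n)/2^n\to 1$.
\end{theorem}

We do not determine the exact value.
We expect it to be $2^n-2$, see Remark~\ref{remark: exact}.
The asymptotic statement extends to arrangements with multiplicities.

\begin{theorem}\label{thm: multi}
For each $k\ge1$ there is a constant $c_k$ with the following property.
Let $\ell_0,\dotsc,\ell_n$ be linear forms in $n$ variables, any $n$ of which are linearly independent.
Let $k=a_0\le a_1\le\dotsb\le a_n$, and suppose that $t$ of the $a_i$ are equal to $k$. Then
\[
  \Bigl(1-\frac{c_k}{\sqrt t}\Bigr)\prod_{i=1}^n(a_i+1)
  \;\le\; r(\ell_0^{a_0}\dotsm\ell_n^{a_n}) \;\le\; \prod_{i=1}^n(a_i+1).
\]
\end{theorem}

The bound of Buczy\'nski and Teitler \cite{BT} and of Carlini, Catalisano, Chiantini, Geramita, and Woo \cite{CCCGW},
which goes back to the proof of \eqref{eq: monomial},
counts the points of a decomposition that lie off one hyperplane.
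We count the points on the hyperplane as well, by continuing along a flag of linear subspaces.
This produces a filtration of the apolar algebra, which depends on the unknown decomposition.
The main step is to show that the terms of any such filtration are nearly stable under the coordinate derivatives
that were lost in taking the hyperplane section.

\section{Preliminaries}

All dimensions are dimensions of complex vector spaces.
Let $S$ be a polynomial ring over $\C$ and let $T$ be the ring of differential operators on $S$ with constant coefficients.
We write $\Theta\circ F$ for the action of $\Theta\in T$ on $F\in S$.
The \defining{apolar ideal} of a form $F$ is $F^\perp=\{\Theta\in T\mid\Theta\circ F=0\}$,
and its \defining{apolar algebra} is $A=T/F^\perp$.
We regard $T$ as the homogeneous coordinate ring of the space $\PP S_1$ of linear forms up to scaling.
By the Apolarity Lemma \cite[Lemma~1.15]{IK}, $r(F)$ is the least cardinality of a finite set $Z\subset\PP S_1$
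whose ideal satisfies $I(Z)\subseteq F^\perp$.
Such a set is called \defining{apolar} to $F$.

\begin{theorem}\label{thm: flag}
Let $F$ be a nonzero form with apolar algebra $A$, and let $\beta_1,\dotsc,\beta_s\in T_1$.
There are ideals $A=N_0\supseteq N_1\supseteq\dotsb\supseteq N_s$ such that $\beta_jN_i=0$ for all $j\le i$, and
\[
  r(F)\;\ge\;\sum_{i=1}^s\dim N_{i-1}/(N_i+\beta_iN_{i-1}).
\]
\end{theorem}

\begin{proof}
Let $Z$ be an apolar set with $r(F)$ points and let $R=T/I(Z)$.
Let $Z_i$ be the set of points of $Z$ at which $\beta_1,\dotsc,\beta_i$ all vanish, so $Z_0=Z$.
Let $J_i\subseteq R$ be the ideal of $Z\setminus Z_i$.
Then $R=J_0\supseteq J_1\supseteq\dotsb\supseteq J_s$.
For $j\le i$ the elements of $\beta_jJ_i$ vanish at every point of $Z$, so they are zero in $R$.
We take $N_i$ to be the image of $J_i$ under the surjection $R\to A$.

Put $Y_i=Z_{i-1}\setminus Z_i$.
The kernel of the restriction map $J_{i-1}\to T/I(Y_i)$ is $J_i$,
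so $Q=J_{i-1}/J_i$ is a graded submodule of $T/I(Y_i)$.
In particular $\dim Q_e\le|Y_i|$ in every degree $e$.
Since $\beta_i$ vanishes at no point of $Y_i$, it acts injectively on $Q$.
Hence for every $e$,
\[
  \sum_{j\le e}\dim(Q/\beta_iQ)_j=\sum_{j\le e}(\dim Q_j-\dim Q_{j-1})=\dim Q_e\le|Y_i| .
\]
Thus $\dim Q/\beta_iQ\le |Y_i|$.
Finally, $N_{i-1}/(N_i+\beta_iN_{i-1})$ is a quotient of $Q/\beta_iQ$, and the $Y_i$ are disjoint subsets of $Z$.
\end{proof}

\begin{remark}\label{remark: one step}
For $s=1$ and $\beta=\beta_1$ we have $N_1\subseteq(0:\beta)$, so that
\begin{equation}\label{eq: colon}
  r(F)\ge\dim A/\bigl((0:\beta)+\beta A\bigr)=\dim\beta A-\dim\beta^2A .
\end{equation}
This is the bound of \cite{BT,CCCGW}.
If $\beta$ vanishes at no point of an apolar set $Z$, then $N_1=0$ in the proof above,
and we obtain the bound $|Z|\ge\dim A/\beta A$ of \cite{DT,BT}.
\end{remark}

We have little control over the ideals $N_i$, so we need two estimates that hold for large classes of modules.
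The first is a module version of the degree argument of Ranestad and Schreyer \cite{RS}.

\begin{lemma}\label{lemma: two variables}
Let $\alpha,\alpha'$ be commuting endomorphisms of a finite-dimensional vector space $P$ with $\alpha^q=(\alpha')^q=0$.
Then $\dim P/(\alpha-\alpha')P\ge\frac1q\dim P$.
\end{lemma}

\begin{proof}
The corank of $\alpha-\lambda\alpha'$ takes its minimum value $h$ for all but finitely many $\lambda\in\C$.
Choose $\lambda$ so that $\alpha-\zeta\lambda\alpha'$ has corank $h$ for every $q$th root of unity $\zeta$.
The product of these $q$ maps is $\alpha^q-\lambda^q(\alpha')^q=0$.
The corank of a product is at most the sum of the coranks, so $\dim P\le qh$.
And the corank of $\alpha-\alpha'$ is at least $h$.
\end{proof}

The second estimate uses Sperner's theorem \cite{Sperner},
that an antichain of subsets of a set of size $x$ has at most $\binom{x}{\lfloor x/2\rfloor}$ members.
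This number is at most $2^x/\sqrt{x+1}$.
The use of antichains to bound the number of generators of an ideal in an Artinian ring is due to Watanabe \cite{Watanabe}.

\begin{lemma}\label{lemma: sperner}
Let $k\ge1$, $q=k+1$, and $C=\C[\gamma_1,\dotsc,\gamma_u]/(\gamma_1^q,\dotsc,\gamma_u^q)$.
Let $\cc\subseteq C$ be the ideal generated by the $\gamma_i^k\gamma_j^k$ with $i\ne j$.
If $L$ is a submodule of a free $C$-module $V$ of finite rank, then
\[
  \dim L/\cc L\le\sqrt{\frac{2q}{u+1}}\;\dim V .
\]
\end{lemma}

\begin{proof}
Fix a basis of $V$ and a monomial order.
The span $\init(L)$ of the leading terms of elements of $L$ is a monomial submodule with the same dimension as $L$,
and $\cc\,\init(L)\subseteq\init(\cc L)$.
So we may replace $L$ by $\init(L)$.
Treating the summands of $V$ separately, we may assume that $V=C$ and that $L$ is a monomial ideal.

Divide the monomials of $C$ into classes as follows.
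A class is specified by the set $X$ of indices whose exponent is $0$ or $k$, together with the exponents at the indices outside $X$.
The members of a class correspond to the subsets of $X$, by recording where the exponent is $k$.
Suppose that $X_1\subsetneq X_2\subsetneq X_3$ and that the monomial corresponding to $X_1$ lies in $L$.
Then the one corresponding to $X_3$ lies in $\cc L$.
So the members of the class that lie in $L$ but not in $\cc L$ contain no chain of three elements,
and hence form a union of two antichains.
They make up a fraction at most $2/\sqrt{|X|+1}$ of the class.

For a uniformly random monomial of $C$, the number $|X|$ is binomially distributed with parameters $u$ and $p=2/q$.
The mean of $1/(|X|+1)$ is
\[
  \sum_{x=0}^u\binom ux\frac{p^x(1-p)^{u-x}}{x+1}=\frac{1-(1-p)^{u+1}}{(u+1)p}\le\frac{q}{2(u+1)} .
\]
By the Cauchy--Schwarz inequality the mean of $2/\sqrt{|X|+1}$ is at most $\sqrt{2q/(u+1)}$.
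\end{proof}

\section{Products of linear forms with one relation}

From now on $F=\ell_0^{a_0}\dotsm\ell_n^{a_n}$ is as in Theorem~\ref{thm: multi}.
Every coefficient of the linear relation among the $\ell_i$ is nonzero,
so after rescaling we may assume $\ell_0+\dotsb+\ell_n=0$.
Thus
\[
  S=\C[x_0,\dotsc,x_n]/(\sigma),\qquad \sigma=x_0+\dotsb+x_n,
\]
and $F$ is the image of the monomial $m=x_0^{a_0}\dotsm x_n^{a_n}$.
Write $\alpha_i=\partial/\partial x_i$.
The differences $\alpha_i-\alpha_j$ commute with multiplication by $\sigma$, so they act on $S$,
and $T$ is the subring of $\C[\alpha_0,\dotsc,\alpha_n]$ that they generate.

The apolar algebra of $m$ is
\[
  B=\C[\alpha_0,\dotsc,\alpha_n]/(\alpha_0^{a_0+1},\dotsc,\alpha_n^{a_n+1}).
\]
Let $B'$ be the image of $T$ in $B$.
Then the apolar algebra of $F$ is $A=B'/E$, where
\[
  E=\{\Theta\in B'\mid \Theta\circ m\text{ is divisible by }\sigma\}.
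\]

\begin{lemma}\label{lemma: conductor}
We have $\dim E\le a_0a_1\dotsm a_n$.
Moreover, if $i\ne j$ and $a_i=a_j=k$, then $\alpha_i^k\alpha_j^kB\subseteq B'$ and $\alpha_i^k\alpha_j^kE=0$.
\end{lemma}

\begin{proof}
Let $\Theta\in E$ and write $\Theta\circ m=\sigma G$.
Then $G$ has degree at most $a_h-1$ in each variable $x_h$, and $G$ determines $\Theta\in B$.
This gives the bound on $\dim E$.
It also shows that no monomial of $\sigma G$ is divisible by $x_i^kx_j^k$, so $\alpha_i^k\alpha_j^k\Theta=0$.

In $B$ we have $(\alpha_i-\alpha_j)^{2k}=(-1)^k\binom{2k}{k}\alpha_i^k\alpha_j^k$, so $\alpha_i^k\alpha_j^k\in B'$.
This element is annihilated by $\alpha_i$. Hence for any polynomial $\Psi$,
\[
  \alpha_i^k\alpha_j^k\,\Psi(\alpha_0,\dotsc,\alpha_n)
  =\alpha_i^k\alpha_j^k\,\Psi(\alpha_0-\alpha_i,\dotsc,\alpha_n-\alpha_i)\in B'. \qedhere
\]
\end{proof}

\begin{example}\label{example: earlier bounds}
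Let $n\ge2$ and let all $a_i=1$, so that $F=F_n$ up to sign.
By Lemma~\ref{lemma: conductor}, $B'$ agrees with $B$ except in degree $1$, where it has codimension $1$.
The space $E$ is spanned by the element of degree $n$ that takes $m$ to $\sigma$.
So $\dim A=2^{n+1}-2$, and for $n\ge3$ the Hilbert function of $A$ is
\[
  1,\ n,\ \tbinom{n+1}{2},\ \dotsc,\ \tbinom{n+1}{n-1},\ n,\ 1 .
\]
Its largest value is the catalecticant bound.
The cubics $(\alpha_i-\alpha_j)^3$ lie in $F^\perp$ and have no common zero,
so the argument of \cite{RS} gives $r(F_n)\ge\frac13\dim A$.

Now let $\beta\in T_1$ involve exactly $w$ of the $\alpha_i$; necessarily $w\ge2$.
By the Clebsch--Gordan formula, the number of Jordan blocks of $\beta$ on $B$ of size at least $2$ is
$2^{n+1-w}\binom{w}{\lfloor (w-1)/2\rfloor}$.
This is largest for $w=3$, when it equals $3\cdot2^{n-2}$.
Passing from $B$ to $A$ lowers the ranks of $\beta$ and $\beta^2$ by at most $2$.
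So the best bound that \eqref{eq: colon} gives is $\frac34\cdot2^n+O(1)$.
\end{example}

Here is the explicit form of our lower bound.

\begin{theorem}\label{thm: explicit}
Suppose $a_0=\dotsb=a_{t-1}=k$, where $t\ge4$.
Let $q=k+1$, $s=\lfloor t/2\rfloor-1$, and $D=(a_0+1)\dotsm(a_n+1)$. Then
\[
  r(F)\ge\frac Dq\left(1-6\sqrt{\frac qt}-q^{-s}-q\,t^2\Bigl(\frac kq\Bigr)^t\right).
\]
\end{theorem}

\begin{proof}
Note that $D=\dim B$.
We divide $\alpha_0,\dotsc,\alpha_{t-1}$ into two groups.
The first group supplies the flag: put $\beta_i=\alpha_i-\alpha_0$ for $1\le i\le s$.
The second group is $\alpha_{s+1},\dotsc,\alpha_{t-1}$, and has $u=\lceil t/2\rceil$ members.
Let $C\subseteq B$ be the subalgebra that it generates,
and let $\cc$ be the ideal of $B$ generated by the $\alpha_i^k\alpha_j^k$ with $s<i<j<t$.
Put $\varepsilon=2\sqrt{q/t}$, so that $\varepsilon\ge\sqrt{2q/(u+1)}$.
By Lemma~\ref{lemma: conductor},
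\begin{equation}\label{eq: conductor}
  \cc\subseteq B',\qquad \cc E=0,\qquad \dim E\le (k/q)^tD .
\end{equation}

For $0\le i\le s$ let $K_i\subseteq B$ be the annihilator of the ideal $(\beta_1,\dotsc,\beta_i)$.
Since $B$ is Gorenstein, $\dim K_i=\dim B/(\beta_1,\dotsc,\beta_i)$.
This quotient is obtained by identifying $\alpha_0,\dotsc,\alpha_i$, so $\dim K_i=D/q^i$.
Also $B$ is the tensor product of $C$ with the subalgebra generated by the other variables,
and the $\beta_j$ lie in the latter.
Hence $K_i$ is a free $C$-module, and Lemma~\ref{lemma: sperner} gives
\begin{equation}\label{eq: thin}
  \dim L/\cc L\le\varepsilon D/q^i\qquad\text{for every ideal $L$ of $B$ contained in $K_i$.}
\end{equation}

Apply Theorem~\ref{thm: flag} to $\beta_1,\dotsc,\beta_s$, and let $M_i\subseteq B'$ be the preimage of $N_i$.
Then $B'=M_0\supseteq\dotsb\supseteq M_s\supseteq E$ are ideals of $B'$, we have $\beta_jM_i\subseteq E$ for $j\le i$, and
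\begin{equation}\label{eq: chain}
  r(F)\ge\sum_{i=1}^s\dim M_{i-1}/(M_i+\beta_iM_{i-1}).
\end{equation}
We cannot apply Lemma~\ref{lemma: two variables} to $M_{i-1}/M_i$,
because $\alpha_0$ and $\alpha_i$ need not act on it separately.
So we replace $M_i$ by
\[
  L_i=\cc M_i .
\]
These form a decreasing chain of ideals of $B$, with $L_0=\cc$.
By \eqref{eq: conductor} we have $L_i\subseteq M_i$,
and $\beta_jL_i\subseteq\cc E=0$ for $j\le i$, that is, $L_i\subseteq K_i$.

We claim that $\delta_i=\dim M_i/L_i$ satisfies
\begin{equation}\label{eq: delta}
  \delta_i\le\varepsilon D/q^i+i\dim E .
\end{equation}
The space $M_i'=M_i\cap K_i$ is the kernel of the map $(\beta_1,\dotsc,\beta_i)\colon M_i\to E^{\oplus i}$,
so it has codimension at most $i\dim E$ in $M_i$.
The ideal $L=BM_i'$ lies in $K_i$ and contains $M_i'$, and $\cc L=\cc M_i'\subseteq L_i$.
Therefore $\dim M_i'-\dim L_i\le\dim L-\dim\cc L$, and the claim follows from \eqref{eq: thin}.

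Now we compare the two chains. We have $\dim M_{i-1}=\dim L_{i-1}+\delta_{i-1}$ and
\[
  \dim(M_i+\beta_iM_{i-1})\le\dim(L_i+\beta_iL_{i-1})+\delta_i+\delta_{i-1}.
\]
Subtract, and then apply Lemma~\ref{lemma: two variables} to the action of $\alpha_i$ and $\alpha_0$ on $L_{i-1}/L_i$:
\[
\begin{split}
  \dim M_{i-1}/(M_i+\beta_iM_{i-1})
  &\ge\dim L_{i-1}/(L_i+\beta_iL_{i-1})-\delta_i\\
  &\ge\frac1q\,(\dim L_{i-1}-\dim L_i)-\delta_i .
\end{split}
\]
The first terms telescope, so \eqref{eq: chain} yields
\[
  r(F)\ge\frac1q\,(\dim L_0-\dim L_s)-\sum_{i=1}^s\delta_i .
\]
Here $\dim L_0\ge(1-\varepsilon)D$, by \eqref{eq: thin} with $L=K_0=B$, and $\dim L_s\le\dim K_s=D/q^s$.
By \eqref{eq: delta} and \eqref{eq: conductor},
\[
  \sum_{i=1}^s\delta_i\le\frac{\varepsilon D}{q-1}+t^2\dim E
  \le\frac Dq\left(2\varepsilon+q\,t^2\Bigl(\frac kq\Bigr)^t\right).
\]
Since $3\varepsilon=6\sqrt{q/t}$, these estimates together give the theorem.
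\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: multi}]
Substituting $\ell_i$ for $x_i$ in a decomposition of $m$ gives a decomposition of $F$,
so the upper bound follows from \eqref{eq: monomial}.
In Theorem~\ref{thm: explicit} we have $D/q=(a_1+1)\dotsm(a_n+1)$,
and for fixed $k$ the last two error terms decay exponentially in $t$.
This gives the lower bound for $t\ge4$.
Taking $c_k\ge2$ makes it trivial for $t<4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: simple}]
The lower bound is the case $k=1$, $t=n+1$ of Theorem~\ref{thm: multi}.
For the upper bound we use the polarization identity
\[
  2^n(n+1)!\,\lambda\,\ell_0\ell_1\dotsm\ell_n
  =\sum_{e\in\{\pm1\}^n}e_1\dotsm e_n\,(\lambda\ell_0+e_1\ell_1+\dotsb+e_n\ell_n)^{n+1},
\]
which holds for every $\lambda\in\C$.
Since $\ell_1+\dotsb+\ell_n=-\ell_0$, the terms with $e=(1,\dotsc,1)$ and $e=(-1,\dotsc,-1)$ add up to
\[
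  (-1)^{n+1}\bigl((1-\lambda)^{n+1}-(1+\lambda)^{n+1}\bigr)\,\ell_0^{n+1}.
\]
Let $\zeta$ be a primitive $(n+1)$st root of unity. As $n\ge2$ we have $\zeta\ne\pm1$.
So $\lambda=(1-\zeta)/(1+\zeta)$ is defined and nonzero, and for this value the two terms cancel.
The remaining $2^n-2$ terms have $F_n$ in their span.
\end{proof}

\begin{remark}\label{remark: exact}
The upper bound $2^n-2$ is sharp for $n=2$, and for $n=3$ by the catalecticant bound.
There is further evidence that it is always sharp.
Let $\beta=\alpha_i-\alpha_j$ with $i\neq j$.
Then $\beta\circ F_n$ is a product of $n$ independent linear forms, so $\dim\beta A=2^n$ and $\dim A/\beta A=2^n-2$.
By Remark~\ref{remark: one step}, an apolar set with fewer than $2^n-2$ points would have to meet
each of the $\binom{n+1}{2}$ hyperplanes $\alpha_i=\alpha_j$.
To exclude such sets by our method one would have to remove the loss in passing from $M_i$ to $L_i$.

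For a product of $n+2$ or more general linear forms a different idea seems to be needed.
In that case every nonzero element of $T_1$ involves at least three of the $\alpha_i$,
so Lemma~\ref{lemma: two variables} no longer applies.
\end{remark}

\end{document}
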